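# Double-logarithmic disorder flow in Coulomb-interacting anisotropic Weyl semimetals

Claude

*Autonomous unpublished manuscript*

## Abstract

Weak disorder in a three-dimensional anisotropic Weyl semimetal with Coulomb interaction is studied with the full angular dependence of screening retained. An earlier one-loop analysis found that an infinitesimal Coulomb coupling $\alpha$ raises the critical disorder strength by a finite amount. We show that this shift is spurious and that generic short-range disorder has no threshold at all. The low-energy behavior depends on the relative orientation of the nodes. If their quadratic axes are not all parallel, each order of perturbation theory carries two logarithms. We sum them, including their feedback on screening, and obtain a closed delay equation that is asymptotically exact at weak disorder. Strong coupling is reached at an energy $E_*\propto\alpha^2e^{-t_*/\sqrt w}$, where $w$ measures the random polarization produced by the disorder. For $\alpha\to0$ we find $t_*=B(\frac25,\frac12)/\sqrt5$. The same equation gives a universal crossover function for the density of states, specific heat and compressibility. If the axes are parallel, the disorder becomes effectively columnar and $E_*\propto\alpha^2w^{4/3}$, with an exponent that holds to all orders.

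## 1. Introduction

In a semimetal (SM) the density of states (DOS) vanishes at the Fermi level, so screening is incomplete. For three-dimensional Dirac and Weyl fermions, weak short-range disorder is perturbatively irrelevant. Renormalization group (RG) studies find a transition to a compressible diffusive metal (CDM) at a finite threshold, with or without Coulomb interaction [1, 2]. Rare regions round this transition by producing a DOS that is exponentially small in the inverse variance of the disorder [2–4].

An anisotropic Weyl semimetal (AWSM) appears where two Weyl nodes merge. Its dispersion is linear in two directions and quadratic along an axis. Abrikosov [5] and Yang *et al.* [6] showed that Coulomb interaction is irrelevant in the clean system. Yang *et al.* also noted that nodes with different axes give a screened interaction proportional to $q^{-3/2}$. Roy *et al.* [7] and Luo *et al.* [8] found a finite disorder threshold in the noninteracting system.

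Wang, Li, Wang and Zhang [9] combined the two effects at one loop. They concluded that the SM phase survives, and that anisotropic screening raises the threshold by a finite amount even as $\alpha\to0$.

Here we show that the upward shift disappears when the direction of the momentum transfer is kept, and that the threshold generically drops to zero. The relevant perturbation is a random polarization, which is absent from the action of [9]. Disorder terms coupled to the electric field are known from two-dimensional quantum electrodynamics [10]. Our main result is the solution of the flow that this term drives in an AWSM, equations (17)–(21) and (23).

Sections 2 and 3 define the model and the small parameters, and section 4 contains the RG analysis. Observables, materials and other SMs are discussed in sections 5–7, and section 8 is a summary. The longer calculations are in the appendices.

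## 2. Effective action

We consider $N$ symmetry-related nodes. Node $j$ has its quadratic axis along the unit vector $\mathbf n_j$. In coordinates with $z$ along $\mathbf n_j$,

$$
H_j=v(k_x\sigma_1+k_y\sigma_2)+Ak_z^2\sigma_3 . \tag{1}
$$

The action is

$$
\mathcal S=\int d\tau\, d^3x\Big\{\sum_j\psi_j^\dagger\big(\partial_\tau+H_j+i\phi+V_0+\mathbf V^{(j)}\!\cdot\boldsymbol\sigma\big)\psi_j+\frac{(\nabla\phi)^2}{2g^2}\Big\}, \tag{2}
$$

with $g^2=4\pi\alpha v$. The random scalar potential (RSP) $V_0$ is common to all nodes. The fields $V_{1,2,3}$ are independent at different nodes, and $V_3$ is a random mass. All are Gaussian, with spectra $\Delta_i(p)=\Delta_ie^{-p^2\xi^2}$.

For $N=1$ this is the model of [9], with a short-distance cutoff $\xi$. As there, the chemical potential and the uniform mass are tuned to zero.

Let $U$ be the sum of $V_0$ and the mean Coulomb potential in a given sample. Write the induced density as $-\Pi U+n_1$, where $\Pi$ is the averaged static polarization function and $n_1$ is the remainder. Poisson's equation then reads

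$$
U(\mathbf q)=D(\mathbf q)\Big[\frac{q^2}{g^2}V_0(\mathbf q)+n_1(\mathbf q)\Big],\qquad D^{-1}=\frac{q^2}{g^2}+\Pi(\mathbf q). \tag{3}
$$

This relation is exact.

## 3. Expansion parameters for the RG analysis

Let $\theta_{ij}$ be the angle between $\mathbf n_i$ and $\mathbf n_j$, and define

$$
a=\frac Av,\qquad b=\frac{3}{40\pi v\sqrt a},\qquad K=Sb,\qquad
S=\begin{cases}N,&\text{all axes parallel},\\ \sum_i\sin^{3/2}\theta_{ij},&\text{otherwise}.\end{cases} \tag{4}
$$

Let $W$ be the variance of the random polarization along $\mathbf n_j$, calculated in section 4.3. The screening momentum and the dimensionless disorder strength are

$$
q_\alpha=(g^2K)^2=\frac1a\Big(\frac{3S\alpha}{10}\Big)^2,\qquad w=\frac{W}{\pi^2v^2K^2}=\Big(\frac{40}{3S}\Big)^2Wa. \tag{5}
$$

We take $\alpha\ll1$, $q_\alpha\xi\ll1$ and $w\ll1$. No continuation in the dimension or in the power of the dispersion is needed. Note that $w$ stays finite as $\alpha\to0$.

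The derivations use diagrammatic perturbation theory and the RG, and omit rare regions. By an instability we mean a flow to strong disorder. Identifying the end of this flow with a CDM is the usual interpretation [1, 7, 9], and we do not derive it.

## 4. Renormalization group analysis

### 4.1. Only Coulomb interaction

At small momenta the clean polarization function is (appendix A)

$$
\Pi(\mathbf q)=b\sum_i|\mathbf q\times\mathbf n_i|^{3/2}+O(q^2). \tag{6}
$$

The analytic terms only renormalize the dielectric constant. For parallel axes, $\Pi=Kq_\perp^{3/2}$. For nonparallel axes, $\Pi\propto q^{3/2}$ in every direction, and $\Pi=K|q_z|^{3/2}$ along an axis.

The dimensionless exchange interaction at in-plane momentum $q_\perp$ is $(q_\perp/v)\int D\,dq_z/2\pi$. Below $q_\alpha$ it is of order $\alpha(q_\perp/q_\alpha)^{1/4}$ for parallel axes and $\alpha(q_\perp/q_\alpha)^{1/2}$ otherwise. Exchange is thus irrelevant in both cases, as in [6].

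### 4.2. Screening of the random scalar potential

Reference [9] writes the bare inverse boson propagator as $(q_\perp^2+\eta q_z^2)/\sqrt\eta$. A shell at energy $\Lambda$ adds $(\beta q_\perp^2+\gamma\eta q_z^2)\,d\ell/\sqrt\eta$ to it, where

$$
\beta=\frac{3\alpha}{10\pi\bar A},\qquad\gamma=\frac{8\alpha\bar A}{21\pi},\qquad\bar A^2=\frac{A\Lambda}{\eta v^2}.
$$

By (3), the variance of the screened RSP changes by

$$
\frac{\delta\Delta_0(\mathbf q)}{\Delta_0}=-2\big[\beta f+\gamma(1-f)\big]d\ell,\qquad f=\frac{q_\perp^2}{q_\perp^2+\eta q_z^2}. \tag{7}
$$

The bracket is taken to be $\beta+\gamma$ in [9]. The finite shift of the threshold comes from the term $\beta$, which is held fixed as $\alpha\to0$.

The momentum transfers that enter the one-loop self-energy and vertex lie on the shell $v^2q_\perp^2+A^2q_z^4=\Lambda^2$. Their weight is uniform in $u=|q_z|\sqrt{A/\Lambda}\in[0,1]$, and $f\le\bar A^2/(\bar A^2+u^2)$. Hence

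$$
\langle\beta f\rangle\le\frac\pi2\beta\bar A=\frac{3\alpha}{20}. \tag{8}
$$

The coupling $\gamma$ also vanishes as $\alpha\to0$ at fixed $\beta$. On any finite interval of $\ell$, screening of the RSP therefore disappears from the flow in this limit. It cannot displace the one-loop threshold by a finite amount.

### 4.3. Random polarization

We now turn to the term $n_1$ in (3). Inserting a density vertex of zero momentum at every position in a fermion loop gives a total frequency derivative. Thus $n_1(0)=0$ at each order, and the leading behavior is

$$
n_1(\mathbf q)\simeq-i\mathbf q\cdot\mathbf P(\mathbf q),\qquad\overline{P_k(\mathbf x)P_l(\mathbf x')}\simeq W_{kl}\,\delta^3(\mathbf x-\mathbf x'). \tag{9}
$$

We write $W=\mathbf n_j\cdot\hat W\cdot\mathbf n_j$. To show that $W>0$, consider the density induced at one node at second order,

$$
n_1(\mathbf q)=\int\frac{d^3p}{(2\pi)^3}\,\chi(\mathbf q,\mathbf p)\,V_0(\mathbf p)V_3(\mathbf q-\mathbf p).
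$$

For momenta along the axis, appendix B gives

$$
\chi(q,p)=\frac{1}{3\pi v^2}\,\frac{pq\,(|p|+|q|)}{(p-q)^2+(|p|+|q|)^2}\;\xrightarrow[q\to0]{}\;\frac{q\,\mathrm{sgn}\,p}{6\pi v^2}. \tag{10}
$$

For general $\mathbf p\ne0$ one has $\chi\simeq\mathbf q\cdot\mathbf d(\mathbf p)$, with $\mathbf d$ continuous. This node contributes

$$
\int\frac{d^3p}{(2\pi)^3}\,d_z(\mathbf p)^2\,\Delta_0(p)\Delta_3(p)>0 \tag{11}
$$

to $W$. Different Wick-ordered products of the Gaussian fields are uncorrelated, so other contributions cannot cancel it.

For parallel axes, RSP alone gives $W\propto\Delta_0^3>0$ (appendix B). Neutral polar defects would contribute to $W$ at first order in their concentration. A purely random mass is an exception. Complex conjugation followed by $\sigma_1$ then reverses the sign of the Hamiltonian in every sample, so the induced density vanishes and $W=0$.

The short-range parts of the disorder remain irrelevant, with eigenvalue $-1/2$ [7–9]. By (3) and (9), the potential also has a long-range part with spectrum

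$$
C(\mathbf q)=D(\mathbf q)^2\;\mathbf q\cdot\hat W\cdot\mathbf q . \tag{12}
$$

A fermion with in-plane momentum of order $q_\perp$ has a typical axial momentum $(q_\perp/a)^{1/2}$. Modes with much smaller $|q_z|$ effectively conserve $k_z$. They act on a two-dimensional Dirac fermion of mass $Ak_z^2$ as a scalar potential of dimensionless strength

$$
\lambda=\frac1{\pi v^2}\int_{|q_z|\lesssim\sqrt{q_\perp/a}}\frac{dq_z}{2\pi}\,C(\mathbf q). \tag{13}
$$

For $q_\perp\gg q_\alpha$ this is of order $wq_\alpha/q_\perp$ and can be neglected.

### 4.4. Interplay of Coulomb interaction and disorder: nonparallel axes

For $q_\perp\ll|q_z|\ll q_\alpha$, the other nodes screen the potential and $C=W/(K^2|q_z|)$. The integral (13) is therefore logarithmic. The in-plane loop integral supplies a second logarithm, so perturbation theory is a series in $w\ell^2$, where $\ell=\ln(q_\alpha/q_\perp)$.

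We sum this series as $w\to0$ at fixed $w\ell^2$. Appendix C identifies the diagrams that contribute. At scale $\ell$ they give

$$
G^{-1}=iZ\omega-v\,\mathbf k_\perp\!\cdot\boldsymbol\sigma-\frac AZk_z^2\sigma_3,\qquad\frac{d\ln Z}{d\ell}=\frac\lambda2, \tag{14}
$$

and multiply each density vertex by $Z$.

The same renormalization acts on the nodes that provide the screening. It multiplies $\Pi$ by $Z^{3/2}$, evaluated at the scale $s=\ln(q_\alpha/|q_z|)$ of the mode being screened. Hence

$$
C=\frac{W}{K^2Z(s)^3\,|q_z|}. \tag{15}
$$

The conditions $|q_z|>q_\perp$, $|q_z|<q_\alpha$ and $|q_z|<(q_\perp/a)^{1/2}$ become $s<\ell$, $s>0$ and $s>(\ell-\ell_\alpha)/2$. Here $\ell_\alpha=\ln(1/q_\alpha a)=2\ln(10/3S\alpha)$. Including the two vertex factors, (13) gives

$$
\lambda(\ell)=wZ(\ell)^2\int_{\max[0,(\ell-\ell_\alpha)/2]}^{\ell}\frac{ds}{Z(s)^3}. \tag{16}
$$

Set $Y=Z^{-2}$, $t=\sqrt w\,\ell$ and $t_\alpha=\sqrt w\,\ell_\alpha$. Equations (14) and (16) then close:

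$$
\boxed{\;\frac{dY}{dt}=-\int_{\max[0,(t-t_\alpha)/2]}^{t}Y(s)^{3/2}\,ds,\qquad Y(0)=1,\qquad\lambda=-\sqrt w\,\frac{Y'}{Y}.\;} \tag{17}
$$

As long as $Y$ is of order one, $\lambda$ is of order $\sqrt w$. The terms omitted from $d\ln Z/d\ell$ are of order $w$ and $\lambda^2$, so their relative size is $\sqrt w$.

Suppose that $Y$ reaches zero at $t_*$. Its slope there is nonzero by (17), so $\lambda\simeq\sqrt w/(t_*-t)$. The coupling becomes of order one only when $t_*-t\sim\sqrt w$, at the energy

$$
E_*=vq_\alpha\exp\Big[-\frac{t_*+o(1)}{\sqrt w}\Big]. \tag{18}
$$

We determine $t_*$ in the two natural orders of limits.

**Small $\alpha$ at fixed disorder.** For $t\le t_\alpha$ the lower limit in (17) is zero. Then $Y''=-Y^{3/2}$ with $Y'(0)=0$, so $Y'^2=\frac45(1-Y^{5/2})$ and

$$
t=\frac{\sqrt5}{2}\int_Y^1\frac{dy}{\sqrt{1-y^{5/2}}}. \tag{19}
$$

Setting $Y=0$ gives

$$
t_*=\frac{B(\frac25,\frac12)}{\sqrt5}\approx1.645 . \tag{20}
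$$

This value applies whenever $t_\alpha\ge t_*$, and hence for all sufficiently small $\alpha>0$. It does not depend on $N$, on the angles between the axes, or on the origin of $W$.

**Weak disorder at fixed $\alpha$.** Now $t_\alpha\to0$ and the lower limit is $t/2$. In this case it is not obvious that $Y$ reaches zero. The equation also has the solution $Y=(20/31)^2t^{-4}$, for which $\lambda$ decays and the SM survives. Appendix D proves that the solution with $Y(0)=1$ does reach zero, at a universal value satisfying

$$
\sqrt6<t_*<2\sqrt6 . \tag{21}
$$

The zero is simple, so it persists for small $t_\alpha>0$. Thus, at any fixed small $\alpha>0$, every sufficiently small $w>0$ destabilizes the SM. We have not located $t_*$ in the crossover between the two limits.

### 4.5. Interplay of Coulomb interaction and disorder: parallel axes

With parallel axes there is no singular screening along $z$. For $q_\perp\ll q_\alpha$,

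$$
C=\frac{g^4Wq_z^2}{(q_z^2+q_s^2)^2},\qquad q_s=q_\alpha^{1/4}q_\perp^{3/4}.
$$

The integral (13) is dominated by $|q_z|\sim q_s\ll(q_\perp/a)^{1/2}$, so the disorder is columnar on the scale of the fermion wavelength. We obtain

$$
\lambda=\frac{g^4W}{4\pi v^2q_s}=\frac{\pi w}{4}\Big(\frac{q_\alpha}{q_\perp}\Big)^{3/4}. \tag{22}
$$

The coupling is relevant with eigenvalue $3/4$. It equals one at $q_\perp=q_*$, where

$$
\boxed{\;E_*=vq_*=vq_\alpha\Big(\frac{\pi w}{4}\Big)^{4/3}.\;} \tag{23}
$$

Higher orders in $\lambda$ do not change the exponent. At $q_\perp\sim q_*$, the effects left out so far have the following relative sizes.

| Effect | Relative size |
|---|---|
| Change of $k_z$ in scattering | $q_s/(q_*/a)^{1/2}\sim N\alpha w^{1/3}$ |
| Exchange interaction | $\alpha w^{1/3}$ |
| Bare $q_\perp^2$ in $D^{-1}$, and in-plane part of $\mathbf P$ | $(q_*/q_s)^2\sim w^{2/3}$ |
| Short-range disorder | $\Delta_i(q_*/a)^{1/2}/v^2$ |

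All of them vanish at weak disorder. What remains is the Hartree problem

$$
-\frac{\partial_z^2U}{g^2}=N\int\frac{dk_z}{2\pi}\,n_{2D}\big[U(\cdot,z);Ak_z^2\big]-\partial_zP_z , \tag{24}
$$

where $n_{2D}[U;m]$ is the full nonlinear density of a two-dimensional Dirac fermion of mass $m$.

Measure $U$ in units of $vq_*$, in-plane lengths in units of $1/q_*$, $z$ in units of $1/q_s(q_*)$, and $k_z$ in units of $(q_*/a)^{1/2}$. Equations (4), (5) and (22) show that every parameter then drops out of (24) and of the distribution of $P_z$. Perturbation theory is therefore a series in $(q_*/q_\perp)^{3/4}$ with purely numerical coefficients, and $E_*$ is its only energy scale.

This case includes the single-node model of [9]. With RSP alone, $E_*\propto\alpha^2\Delta_0^4$. With RSP and random mass of comparable strength, $E_*\propto\alpha^2(\Delta_0\Delta_3)^{4/3}$. The critical disorder strength is zero in both cases.

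## 5. Observable quantities

### 5.1. DOS

The clean DOS is $\rho_0(E)=N|E|^{3/2}/(2\pi^2v^2\sqrt A)$.

For nonparallel axes, (14) describes quasiparticles with $v\to v/Z$ and $A\to A/Z^2$. Their relative width is of order $\lambda\ll1$. Therefore

$$
\frac{\rho(E)}{\rho_0(E)}=Z^3=Y(t)^{-3/2},\qquad t=\sqrt w\,\ln\frac{vq_\alpha}{|E|}<t_*. \tag{25}
$$

In the regime (19), the ratio starts as $1+\frac34w\ln^2(vq_\alpha/|E|)$. It grows as $(t_*-t)^{-3/2}$ on approaching $E_*$, where

$$
\ln\frac{\rho(E_*)}{\rho_0(vq_\alpha)}\simeq-\frac{3t_*}{2\sqrt w}. \tag{26}
$$

For parallel axes, (24) implies $\rho(E)=\rho_0(E_*)\,R(E/E_*)$. The function $R$ is universal, with $R(x)\to|x|^{3/2}$ at large $|x|$, and

$$
\rho_0(E_*)=\frac{80}{3}\,\frac{\alpha^3W^2}{v}. \tag{27}
$$

This scale is independent of $N$ and $A$ at given $W$. If the flow ends in a CDM, (26) and (27) set the size of its residual DOS. We have not calculated $R(0)$.

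### 5.2. Specific heat and compressibility

The clean system has $C_v\propto T^{5/2}$ and $\kappa\propto T^{3/2}$, and both are proportional to $v^{-2}A^{-1/2}$. For nonparallel axes, each is therefore multiplied by $Y^{-3/2}$, evaluated at $t=\sqrt w\ln(vq_\alpha/T)$. One function thus describes all three observables for $E_*\ll T\ll vq_\alpha$. For parallel axes, each is multiplied by a universal function of $T/E_*$.

## 6. Physical implications

The two cases separate the candidate materials discussed in [9]. A single anisotropic Dirac point, as proposed for ZrTe$_5$ and Cd$_3$As$_2$ under pressure, has one axis and should follow (23). BiTeI has several symmetry-related touching points [11], and should follow (17) if their axes differ. For example, three coplanar axes at $60^\circ$, with two nodes on each, give $S=4(3/4)^{3/4}\approx3.2$.

These predictions require the mass, the chemical potential and the energy scale of charged impurities to lie below the energies probed. The value of $W$ is set by short-distance physics and is not universal.

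## 7. Comparison with other SMs

Dirac and Weyl fermions in a prescribed power-law correlated potential were studied in [12, 13], and self-consistent screening of charged impurities in [14]. In the present problem the correlations of the potential are generated by neutral disorder and renormalized by the same fermions that it scatters. This feedback gives (17) its form. Without it, the constant in (20) would be $\sqrt2$.

The marginality is special to the AWSM. If $\Pi\propto q^\sigma$ in all directions, (12) gives potential fluctuations of order $L^{\sigma-5/2}$ on the length scale $L$. These scale like the kinetic energy $v/L$ only for $\sigma=3/2$. The quadratic axis then supplies the second logarithm. A similar double logarithm produces the exponent $1/g$, rather than $1/g^2$, in Son's theory of color superconductivity [15].

Rare regions in a noninteracting Weyl SM give $\ln\rho(0)\propto-1/\Delta$ [3, 4]. At weak disorder, the power law (27) exceeds any term of that form. The scale (26) also exceeds it when $W\propto\Delta$, as for polar defects, and has the same form when $W\propto\Delta^2$.

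## 8. Summary

Anisotropic screening does not raise the disorder threshold of an AWSM by a finite amount at infinitesimal Coulomb coupling. Instead, generic weak disorder destabilizes the SM. For nonparallel axes the flow is marginal and obeys the asymptotically exact equation (17), which we solved in closed form for small $\alpha$. For parallel axes it reduces to a parameter-free Hartree problem with the scale (23). The strongly coupled state below $E_*$ remains to be solved.

## Appendix A. Boson self-energy

The static polarization function of a two-component Dirac fermion in two dimensions is

$$
\Pi_{2D}(q,m)=\frac{q^2}{2\pi}\int_0^1\frac{x(1-x)\,dx}{\sqrt{m^2+x(1-x)v^2q^2}} .
$$

At $q_z=0$, one node contributes $\int\Pi_{2D}(q_\perp,Ak_z^2)\,dk_z/2\pi$. We use

$$
\int_{-\infty}^\infty\frac{du}{\sqrt{1+u^4}}=\frac{\Gamma(\frac14)^2}{2\sqrt\pi},\qquad\int_0^1[x(1-x)]^{3/4}dx=\frac{3\,\Gamma(\frac34)^2}{10\sqrt\pi},
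$$

together with $\Gamma(\frac14)\Gamma(\frac34)=\sqrt2\,\pi$. The result is $3q_\perp^{3/2}/(40\pi\sqrt{Av})=b\,q_\perp^{3/2}$.

The integral is dominated by $k_z\sim(q_\perp/a)^{1/2}$. For smaller $|q_z|$, the dependence on $q_z$ starts at order $q_z^2$. Summing over the nodes gives (6).

## Appendix B. Nonlinear density response

**Mixed disorder.** Take $\mathbf p$ and $\mathbf q$ along the axis. Define

$$
\epsilon_1=Ak^2,\qquad\epsilon_2=A(k+q)^2,\qquad\epsilon_3=A(k+p)^2,\qquad\Omega^2=\omega^2+v^2k_\perp^2,
$$

where $k=k_z$. The propagators are

$$
G_i=-\frac{i\omega+v\,\mathbf k_\perp\!\cdot\boldsymbol\sigma+\epsilon_i\sigma_3}{\Omega^2+\epsilon_i^2}.
$$

The two orderings of $V_0$ and $V_3$ contribute equally, after a shift and reflection of $k$. Hence

$$
\chi=2\int\frac{dk}{2\pi}\int\frac{d^3\Omega}{(2\pi)^3v^2}\,\mathrm{tr}\,[G_1G_2\sigma_3G_3].
$$

Averaging over the directions of the vector $(\omega,v\mathbf k_\perp)$ gives

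$$
\mathrm{tr}\,[G_1G_2\sigma_3G_3]\to-2\,\frac{\frac13(\epsilon_2+\epsilon_3-3\epsilon_1)\Omega^2+\epsilon_1\epsilon_2\epsilon_3}{\prod_i(\Omega^2+\epsilon_i^2)} .
$$

The required integrals are

$$
\int\frac{d^3\Omega}{(2\pi)^3}\frac{\{1,\ \Omega^2\}}{\prod_i(\Omega^2+\epsilon_i^2)}=\frac{\{1,\ \epsilon_1\epsilon_2+\epsilon_2\epsilon_3+\epsilon_3\epsilon_1\}}{4\pi(\epsilon_1+\epsilon_2)(\epsilon_2+\epsilon_3)(\epsilon_3+\epsilon_1)} .
$$

The factor $\epsilon_2+\epsilon_3$ cancels, leaving

$$
\chi=-\frac1{3\pi v^2}\int\frac{dk}{2\pi}\Big[1-\frac{4\epsilon_1^2}{(\epsilon_1+\epsilon_2)(\epsilon_1+\epsilon_3)}\Big].
$$

The bracket equals $h_q+h_p-h_qh_p$, where

$$
h_q=\frac{q(k+q/2)}{(k+q/2)^2+q^2/4}.
$$

The first two terms integrate to zero by symmetry; their $1/k$ tails cancel between the two orderings. Contour integration gives

$$
\int h_qh_p\,dk=\frac{2\pi pq\,(|p|+|q|)}{(p-q)^2+(|p|+|q|)^2},
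$$

which yields (10).

As a check, $p=q$ corresponds to a uniform mass $m$, so $\chi(q,q)$ must equal $-\partial\Pi/\partial m$. The axial bubble is

$$
\Pi=\frac1{6\pi v^2}\int\frac{dk}{2\pi}\,\frac{(\epsilon_1-\epsilon_2)^2}{\epsilon_1+\epsilon_2+2m}.
$$

Both sides equal $|q|/6\pi v^2$.

**Convergence.** Near a node, the loop measure scales as $E^{7/2}$. After one derivative with respect to $\mathbf q$, the integrand scales at worst as $E^{-3}$ for $\mathbf p\neq0$. Thus $\mathbf d(\mathbf p)$ exists and is continuous.

Under $p_\perp\to cp_\perp$ and $p_z\to c^{1/2}p_z$, the component $d_z$ is invariant and $d_\perp$ scales as $c^{-1/2}$. Since $d^3p$ scales as $c^{5/2}$, the variance converges at small $p$. At large $p$ it is cut off by $\xi$.

**RSP alone.** Consider three axial Fourier components of $V_0$, with momenta $p$, $Q$ and $q-p-Q$, where $|q|\ll|p|\ll|Q|$. On slow fermions, the two fast components act through the vertex

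$$
G(0,Q\hat z)+G(0,-Q\hat z)=-\frac{2\sigma_3}{AQ^2}.
$$

This is a mass vertex. By (10), the cubic kernel contains the term $-q\,\mathrm{sgn}\,p/(3\pi Av^2Q^2)$, which jumps at $p=0$.

The other parts of the loop are continuous at $p=0$. They either have $p$ attached to a fast propagator or contain extra powers of $p/Q$. The kernel is therefore not identically zero, and parallel nodes contribute identical copies of it. Its square, integrated against three factors of $\Delta_0$, is infrared convergent by the same scaling argument. This gives a positive contribution of order $\Delta_0^3$ to $W$.

## Appendix C. Derivation of the RG equations

**Selection of diagrams.** For nonparallel axes, a boson line is either a Coulomb line $D\propto q^{-3/2}$ or a disorder line $C\propto q^{-1}$. Each disorder line carries one power of $w$. Exchange corrections are suppressed by the power found in section 4.1.

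In the range $q_\perp\ll|q_z|\ll(q_\perp/a)^{1/2}$, the propagators of the node under consideration do not depend on $q_z$. An axial integral is logarithmic if its momentum passes through one disorder line and no other boson line. Both ends of that line must then lie on the same fermion line or loop. With the two-leg insertions absorbed into $D$, a route through two or more boson lines converges at least as fast as $\int dq_z/q_z^2$.

At fixed $q_z$ in this range, a disorder line is short-ranged in the plane. The in-plane integrals are then those of the two-dimensional Dirac problem, which give at most one logarithm per line. The leading logarithms of that problem are generated by its one-loop RG [16].

It remains to consider closed loops with three or more legs. These describe nonlinear screening, non-Gaussian cumulants and corrections to $W$. By the Ward identity of section 4.3, such a loop vanishes linearly when the momentum of one leg is small compared with the loop scale. Its legs therefore cannot each supply an independent axial logarithm, and the diagram has fewer than two logarithms per power of $w$.

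The leading terms thus consist of the one-loop flow at each node, with lines screened by the correspondingly dressed $\Pi$.

**One-loop flow.** Let $m$ be the running mass. A shell $d\ell$ gives

$$
\delta\Sigma=\pi v^2\lambda\int'\frac{d^2p}{(2\pi)^2}\,G=-\frac\lambda2\,(iZ\omega+m\sigma_3)\,d\ell .
$$

From $G^{-1}\to G^{-1}-\delta\Sigma$ we get $d\ln Z=-d\ln m=\lambda\,d\ell/2$, so $m=Ak_z^2/Z$. The axial transfer adds a $k_z$-independent mass, which is tuned away.

The relative correction to a density vertex is

$$
\pi v^2\lambda\int'\frac{d^2p}{(2\pi)^2}\,G^2=\frac\lambda2\,d\ell ,
$$

so the vertex equals $Z$. A mode that is active at scale $\ell$ has $|q_z|$ below the typical $k_z$ of every earlier shell. It therefore receives the full factor $Z(\ell)$ at each end.

The ladder and crossed diagrams contain $G(\mathbf p)+G(-\mathbf p)$. This vanishes at zero frequency and mass, so they give no logarithm.

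**Dressed screening.** In the bubble, the two vertices give $Z^2$ and the frequency integral gives $Z^{-1}$. The $k_z$ integral gives $Z^{1/2}$, because $A\to A/Z$. The bubble is dominated by in-plane momenta of order $q$, so

$$
\Pi(\mathbf q)=Z^{3/2}\big(\ln(q_\alpha/q)\big)\,b\sum_i|\mathbf q\times\mathbf n_i|^{3/2}.
$$

Inserting this into (12) gives (15).

## Appendix D. Bounds on $t_*$ for $t_\alpha=0$

Set $x=t^2/4$. Equation (17) becomes $dY/dx=-\langle Y^{3/2}\rangle$, where the average is over $s\in[t/2,t]$.

**Upper bound on $Y$.** While $Y$ is positive it decreases, so $\langle Y^{3/2}\rangle\ge Y(t)^{3/2}$. Integration gives $Y\le(1+x/2)^{-2}$.

**Lower bound on $Y$.** In the average, $r=(s/t)^2$ lies in $[\frac14,1]$ and has mean $\frac7{12}$. The function $(1+xr/2)^{-3}$ is convex in $r$ and lies below its chord. Therefore

$$
-\frac{dY}{dx}\le\frac59\Big(1+\frac x8\Big)^{-3}+\frac49\Big(1+\frac x2\Big)^{-3},
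$$

and

$$
Y\ge y(x)=\frac{20}9\Big(1+\frac x8\Big)^{-2}+\frac49\Big(1+\frac x2\Big)^{-2}-\frac53 .
$$

The function $y$ is convex and decreasing, and $y(\frac32)>0.05$. Hence $t_*>\sqrt6$.

**Existence of the zero.** Suppose that $Y\geq0$ up to $T=2\sqrt6$. Integrating (17) and exchanging the order of integration gives

$$
1\ge1-Y(T)=\int_0^T\big[\min(2s,T)-s\big]Y^{3/2}\,ds\ge\int_0^{\sqrt6}s\,Y^{3/2}\,ds\ge2\int_0^{3/2}y^{3/2}\,dx .
$$

Since $y^{3/2}$ is convex on this interval, the midpoint rule gives a lower bound. With three subintervals,

$$
2\int_0^{3/2}y^{3/2}dx\ge y(\tfrac14)^{3/2}+y(\tfrac34)^{3/2}+y(\tfrac54)^{3/2}>0.68+0.27+0.06=1.01 .
$$

This is a contradiction. Hence $t_*<2\sqrt6$, which proves (21).
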